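\documentclass[11pt,fleqn]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rank}{\mathop{\rm rank}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
{\theoremstyle{definition}\newtheorem{definition}{Definition}}

\begin{document}

\par\noindent{\LARGE\bf
Short Proof of Non-universality of Generalized\\
In\"on\"u--Wigner Contractions in Dimension Four\par}

{\vspace{6mm}\par\noindent\hspace*{5mm}\parbox{145mm}{\small
D.\,R.~Popovych and R.\,O.~Popovych showed that all contractions of complex
four-dimensional Lie algebras, with exactly one exception, are equivalent to
generalized IW-contractions. We give an elementary proof of this theorem.
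The exception comes from the fact that a limit of projections is a projection.
The other contractions are realized by comparing Jordan forms of adjoint operators.
No polynomial systems are solved, and no classification of contractions is used.
}\par\vspace{3mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Contractions of Lie algebras describe limit transitions between symmetries, such as
the passage from relativistic to classical kinematics. They originate in the works of
Segal~\cite{Segal}, In\"on\"u and Wigner~\cite{IW} and Saletan~\cite{Saletan}.
The usual way to produce one is to multiply the vectors of a basis by powers of a
small parameter~\cite{DM}. The result is called a \emph{generalized In\"on\"u--Wigner
contraction} (generalized IW-contraction), or a one-parameter subgroup degeneration.
Burde~\cite{Burde} found that, from dimension seven on, some contractions
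cannot be obtained in this way.

The contractions of complex four-dimensional Lie algebras were classified
in~\cite{Agaoka,BS}. Nesterenko and Popovych~\cite{NP} tabulated matrices for them,
all but two of generalized IW-form, and Campoamor-Stursberg~\cite{CS} brought one of
the two into this form. The last one connects the algebras
\begin{align*}
2\g_{2.1}=\langle h_1,h_2,n_1,n_2\rangle\colon\quad
 &[h_1,n_1]=n_1,\quad [h_2,n_2]=n_2;\\
\g_1\oplus\g_{3.2}=\langle e,p,q,w\rangle\colon\quad
 &[e,p]=p,\quad [e,q]=p+q,
\end{align*}
where only nonzero brackets are listed. It was settled by D.\,R.~Popovych and
R.\,O.~Popovych, who thus obtained the following result~\cite[Theorem~1]{PP}.

\begin{theorem}\label{Main}
Up to equivalence, exactly one contraction of complex four-dimensional Lie algebras
fails to be equivalent to a generalized IW-contraction. It is the contraction
$2\g_{2.1}\to\g_1\oplus\g_{3.2}$.
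\end{theorem}

\begin{corollary}\label{Real}
Over the real field there are exactly two such contractions in dimension four,
$2A_{2.1}\to A_1\oplus A_{3.2}$ and $A_{4.10}\to A_1\oplus A_{3.2}$.
\end{corollary}

Here $2A_{2.1}$ and $A_{4.10}$ are the real forms of $2\g_{2.1}$, and
$A_1\oplus A_{3.2}$ is the real form of $\g_1\oplus\g_{3.2}$.

The nonexistence proof in~\cite{PP} describes the gradings of $\g_1\oplus\g_{3.2}$,
discards some of them using Huddleston's list of simple
IW-contractions~\cite{Huddleston}, and shows that two nonlinear systems for the entries
of a $4\times4$ matrix are inconsistent. This approach was later developed into an
algorithm~\cite{Algorithm}. The uniqueness part of the theorem is taken in~\cite{PP}
from the tables of~\cite{NP} and from~\cite{CS}.

We simplify both parts. After the definitions of Section~\ref{SecDefs}, the
nonexistence is proved in Section~\ref{SecNo} by a few lines on a single adjoint
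operator. Together with~\cite{CS,NP}, this already gives Theorem~\ref{Main}.
Section~\ref{SecYes} removes the dependence on those papers as well: it proves the
uniqueness directly, using only the list of four-dimensional Lie algebras.
The method and its antecedents are discussed in Section~\ref{SecMethod}.

\section{Contractions, generalized IW-contractions and weights}\label{SecDefs}

Let $\g=(V,[\cdot,\cdot])$ be an $n$-dimensional Lie algebra, complex unless otherwise
stated. A continuous map $U\colon(0,1]\to{\rm GL}(V)$ defines algebras
$\g_\varepsilon\cong\g$ with the brackets
$[x,y]_\varepsilon=U_\varepsilon^{-1}[U_\varepsilon x,U_\varepsilon y]$.

\begin{definition}
If these brackets converge as $\varepsilon\to+0$, the limit algebra
$\g_0=(V,[\cdot,\cdot]_0)$ is a \emph{contraction} of~$\g$, written $\g\to\g_0$.
Contractions with isomorphic initial algebras and isomorphic limits are
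\emph{equivalent}. A \emph{generalized IW-contraction} is one with
$U_\varepsilon=AW_\varepsilon P$, where $A$ and $P$ are constant,
$W_\varepsilon=\diag(\varepsilon^{\alpha_1},\dots,\varepsilon^{\alpha_n})$ and
$\alpha_i\in\mathbb R$.
\end{definition}

We write $\g\Rightarrow\g_0$ if $\g\to\g_0$ is equivalent to a generalized
IW-contraction. In the product $AW_\varepsilon P=(AW_\varepsilon A^{-1})(AP)$, the
constant right factor only replaces the limit by an isomorphic algebra. Hence
$\g\Rightarrow\g_0$ means that, for some basis $f_1,\dots,f_n$ of~$\g$ and some
\emph{weights} $\alpha_1,\dots,\alpha_n$, the operators
$U_\varepsilon f_i=\varepsilon^{\alpha_i}f_i$ yield a limit isomorphic to~$\g_0$.
These operators multiply the $f_k$-term of $[f_i,f_j]$ by
$\varepsilon^{\alpha_i+\alpha_j-\alpha_k}$. Thus the limit exists if all nonzero terms
have nonnegative exponents, and it keeps exactly the terms of exponent zero.
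Zero weights give $\g\Rightarrow\g$.

For any contraction and any $x\in V$, the adjoint operators satisfy
\begin{equation}\label{EqAd}
\ad_\varepsilon x=U_\varepsilon^{-1}\,\ad(U_\varepsilon x)\,U_\varepsilon
\ \longrightarrow\ \ad_0x .
\end{equation}

\section{{\mathversion{bold}Absence of generalized IW-contractions\\
from $2\g_{2.1}$ to $\g_1\oplus\g_{3.2}$}}\label{SecNo}

The contraction itself exists. Indeed, in the basis
$e=h_1+(1+\varepsilon)h_2$, $p=\varepsilon n_2$, $q=n_1+n_2$, $w=\varepsilon(h_1+h_2)$
of $2\g_{2.1}$ the nonzero brackets are
\[
[e,p]=(1+\varepsilon)p,\quad [e,q]=p+q,\quad [w,p]=\varepsilon p,\quad [w,q]=\varepsilon q,
\]
and they tend to those of $\g_1\oplus\g_{3.2}$.

Suppose that a basis of $\g=2\g_{2.1}$ with some weights yields
$\g_0\cong\g_1\oplus\g_{3.2}$. One of the basis vectors, $f$, of weight~$\alpha$ say,
lies outside the hyperplane $\langle p,q,w\rangle$ of~$\g_0$. After rescaling,
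$f\in e+\langle p,q,w\rangle$. Then $\ad_0f$ has the eigenvalues $1,1,0,0$ and acts on
$\langle p,q\rangle$ as a nontrivial Jordan block.

By~\eqref{EqAd}, $\varepsilon^\alpha\tr\ad f\to\tr\ad_0f=2$, which forces $\alpha=0$.
So $\ad_0f$ is a limit of operators similar to $\ad f$, and $\ad f$ also has the
eigenvalues $1,1,0,0$. But $\ad f$ maps $\g$ into $\langle n_1,n_2\rangle$ and acts
diagonally on this plane. It is therefore the identity there, that is,
$(\ad f)^2=\ad f$. This equation survives conjugation and passage to the limit.
Hence $\ad_0f$ is a projection, which contradicts the presence of the Jordan block.
This proves the nonexistence part of Theorem~\ref{Main}.

Corollary~\ref{Real} now follows in the same way as in~\cite{PP}. By~\cite{CS,NP}, the
two real contractions named in it exist, and all other real contractions in dimension
four are equivalent to generalized IW-contractions. A generalized IW-realization of
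either of the two would complexify to the one just excluded.

\section{Generalized IW-contractions for all other pairs}\label{SecYes}

We use the classical list of complex four-dimensional Lie
algebras~\cite{BS,Mubarakzyanov}, grouped as follows. Each of them is isomorphic to one of
\begin{itemize}\itemsep=0ex
\item $\mathfrak a(D)=\C e\ltimes\C^3$, where $\C^3$ is an Abelian ideal on which
$\ad e$ acts by a matrix~$D$;
\item $\mathfrak h(M)=\langle e,u,v,z\rangle$, where $[u,v]=z$, $[e,z]=(\tr M)z$, and
$\ad e$ acts on $\langle u,v\rangle$ by a non-nilpotent matrix~$M$;
\item $\mathfrak{gl}_2(\C)$ or $2\g_{2.1}$.
\end{itemize}
The matrices $D$ and $M$ may be conjugated and multiplied by nonzero scalars.

For $x\ne0$, let $T_x$ be the operator induced by $\ad x$ on the three-dimensional space
$\g/\C x$. Its \emph{spectrum} is the unordered triple of its eigenvalues.
\emph{In each algebra other than $2\g_{2.1}$, all spectra are multiples of one triple.}
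This triple is the spectrum of~$D$ for $\mathfrak a(D)$; it is $(a,b,a+b)$ for
$\mathfrak h(M)$, where $a,b$ are the eigenvalues of~$M$; and it is $(1,-1,0)$ for
$\mathfrak{gl}_2(\C)$. In $2\g_{2.1}$, an element of
$ah_1+bh_2+\langle n_1,n_2\rangle$ has the spectrum $(a,b,0)$.

We say that $T$ \emph{dominates} $T'$ if they have the same spectrum and
$\rank(T-\lambda)\geqslant\rank(T'-\lambda)$ for each eigenvalue~$\lambda$.

\begin{lemma}\label{Lem}
Let $\g\to\g_0$, where $\g\not\cong2\g_{2.1}$, and let the operator $T$ induced by an
element $x_0$ of $\g_0$ be non-nilpotent. Then $T_x$ dominates $T$ for some $x\in\g$.
\end{lemma}

\begin{proof}
By~\eqref{EqAd}, $T$ is a limit of operators $S_\varepsilon$ similar to
$T_{U_\varepsilon x_0}$. Their spectra are $c_\varepsilon s$ for a fixed triple~$s$,
which is nonzero as $T$ is not nilpotent. So the numbers $c_\varepsilon$ are bounded,
and $c_\varepsilon\to c$ along a sequence. The spectrum of $T$ is $cs$, whence $c\ne0$.
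The operators $(c/c_\varepsilon)S_\varepsilon$ have exactly this spectrum and tend
to~$T$. Since rank is lower semicontinuous, they eventually dominate~$T$.
Take $x=(c/c_\varepsilon)U_\varepsilon x_0$.
\end{proof}

Now let $\g\to\g_0$ be any contraction not equivalent to that of Section~\ref{SecNo}.
We show that $\g\Rightarrow\g_0$ by going through the possibilities for~$\g_0$.

\medskip\noindent
{\bf 1.} \emph{$\g_0=\mathfrak a(D)$ with $D$ nilpotent of rank~$r$.}
If $r=0$, take all weights equal to~$1$. If $r=1$ or $r=2$, there are $x,y\in\g_0$ for
which $x,y,(\ad x)y,\dots,(\ad x)^ry$ are linearly independent. This is an open
condition on the bracket, so $\g$ also contains such $x,y$. Complete $x,y,[x,y]$ to a
basis of~$\g$, using $[x,[x,y]]$ if $r=2$, and assign the weights $1,2,3,2+r$.
The bracket of $x$ and $y$ is kept, and so is that of $x$ and $[x,y]$ if $r=2$.
For any other pair of basis vectors the sum of the weights exceeds $2+r$, and the
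bracket disappears. The limit is~$\g_0$.

\medskip\noindent
{\bf 2.} \emph{$\g_0=\mathfrak a(D)$ with $D$ non-nilpotent.}
We first find $x\in\g$ such that $T_x$ dominates~$D$. Lemma~\ref{Lem} with $x_0=e$ does
this unless $\g=2\g_{2.1}$. In the latter case $D$ is a limit of singular operators, so
its spectrum is $(a,b,0)$ with $a\ne0$.

If $b=0$, take $x=ah_1+n_2$. Then $T_x$ acts by $n_1\mapsto an_1$,
$h_2\mapsto-n_2\mapsto0$. It has one Jordan block for each eigenvalue and hence
dominates~$D$. If $b\ne0$, take $x=ah_1+bh_2$. Then $T_x$ is similar to $\diag(a,b,0)$.
So is $D$, since otherwise $a=b$, $D$ has a Jordan block of size two, and
$\g_0\cong\g_1\oplus\g_{3.2}$, which is the excluded pair.

Choose $f_1,f_2,f_3\in\g$ projecting to a Jordan basis of~$T_x$. For each eigenvalue,
$D$ has at least as many Jordan blocks as~$T_x$. As the size is only three, a Jordan
form of~$D$ is obtained from that of~$T_x$ by erasing some superdiagonal units.
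Give $x$ the weight~$0$ and $f_j$ the weight $\alpha_j$, where $\alpha_1=3$,
$\alpha_{j+1}=\alpha_j+1$ if the entry $(j,j+1)$ is to be erased, and
$\alpha_{j+1}=\alpha_j$ otherwise. In the brackets $[x,f_j]$, exactly the chosen units
and the $x$-terms disappear. All terms of $[f_i,f_j]$ disappear too, their exponents
being at least $3+3-5>0$. The limit is~$\mathfrak a(D)$.

\medskip\noindent
{\bf 3.} \emph{$\g_0=\mathfrak h(M)$, where $M$ has the eigenvalues $a,b$.}
An Abelian ideal of $\g_0$ consists of ad-nilpotent elements and so lies in the
Heisenberg algebra $\langle u,v,z\rangle$. Thus it cannot be a hyperplane. Having an
Abelian ideal of codimension one passes to limits, by compactness of the set of
hyperplanes. Hence $\g$ is not of the form $\mathfrak a(D)$. In the three remaining
cases, either $\g\cong\g_0$ or we give a basis $(e,u,v,z)$ of~$\g$ that yields $\g_0$
with the weights $(0,1,2,3)$.

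If $\g=\mathfrak{gl}_2(\C)$, Lemma~\ref{Lem} shows that $(a,b,a+b)$ has zero sum, so
$\g_0\cong\mathfrak h(\diag(1,-1))$. Take the basis
$(E_{11},E_{12},E_{21},E_{11}-E_{22})$, where $E_{ij}$ are the matrix units.
Only $[u,z]$ and $[v,z]$ disappear.

If $\g=2\g_{2.1}$, then
$1+\rank M=\dim[\g_0,\g_0]_0\leqslant\dim[\g,\g]=2$ by semicontinuity of rank, so
$\g_0\cong\mathfrak h(\diag(1,0))$. Take the basis $(h_1+h_2,\,n_1+n_2,\,-h_1,\,n_1)$.
Only $[v,z]=-z$ disappears.

If $\g=\mathfrak h(M')$, apply Lemma~\ref{Lem} with $x_0=e$, and rescale $M'$ so that
the resulting $x$ lies in $e+\langle u,v,z\rangle$. The last member of $(a,b,a+b)$ is
half the sum of the triple, so $M'$ also has the eigenvalues $a,b$. If $M'$ is similar
to~$M$, then $\g\cong\g_0$. Otherwise $a=b\ne0$, one of the two matrices is scalar, and
the other is similar to a Jordan block. Were $M'$ the scalar one, we would have
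$\rank(T_x-a)=1<2=\rank(T-a)$, contrary to domination. So $M$ is scalar, and we may
assume that $[e,u]=au$ and $[e,v]=av+u$ in~$\g$. In this basis only the $u$-term of
$[e,v]$ disappears.

\medskip\noindent
{\bf 4.} \emph{$\g_0=\mathfrak{gl}_2(\C)$ or $\g_0=2\g_{2.1}$.}
Here $\g\cong\g_0$. In the first case this is because solvability passes to limits and
$\mathfrak{gl}_2(\C)$ is the only nonsolvable algebra in the list. In the second case
$\g_0$ has the nonproportional spectra $(1,0,0)$ and $(1,1,0)$, which
Lemma~\ref{Lem} rules out if $\g\not\cong2\g_{2.1}$.

\medskip
The proof of Theorem~\ref{Main} is complete.

\section{Discussion of the method}\label{SecMethod}

\begin{enumerate}\itemsep=0ex
\item
That the gradings of $\g_1\oplus\g_{3.2}$ have a component of degree zero was noted
in~\cite{PP}, where it serves to restrict the weights. Here it is read off from a trace
and used differently: a vector of weight zero is not moved, so its adjoint operator stays
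in one conjugacy class. The other weights and the constant matrices then play no role.
\item
The same idea explains why there is only one exception. In a general contraction the
conjugacy class of $\ad_\varepsilon x$ varies. Lemma~\ref{Lem} freezes the spectrum by a
rescaling, which is possible in every algebra except $2\g_{2.1}$. In that algebra two
independent eigenvalues can collide and create a Jordan block.
\item
Several ingredients of Section~\ref{SecYes} are known. The degeneration to the Heisenberg
algebra in case~1 goes back to Milnor~\cite{Milnor} and Lauret~\cite{Lauret}.
Domination is the $3\times3$ case of Gerstenhaber's order on conjugacy
classes~\cite{Gerstenhaber}. For its role in degenerations of the algebras
$\mathfrak a(D)$ see~\cite{Gorbatsevich}, and for contractions with respect to
one-dimensional subalgebras see~\cite{KV}. Proportionality of spectra underlies the trace
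invariants used in~\cite{BS,NP}. The individual contractions are, up to equivalence,
among those listed in~\cite{CS,NP}.
\end{enumerate}

\section{Conclusion}

Both parts of Theorem~\ref{Main} reduce to linear algebra of adjoint operators.
The weights used above are chosen for ease of checking; the separate result of~\cite{PP}
on the smallest possible exponents is not addressed here.

The argument of Section~\ref{SecNo} is unaffected if the same Abelian direct summand is
added to both algebras, since this only adds zero eigenvalues. Hence
$2\g_{2.1}\oplus k\g_1\to\g_{3.2}\oplus(k+1)\g_1$ is not equivalent to a generalized
IW-contraction for any $k\geqslant0$. This covers dimensions five and six, which were
left open in~\cite{PP}. It would be interesting to know whether adjoint operators of
vectors of weight zero detect all such contractions in dimension five.

\end{document}
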